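\documentclass[11pt]{amsproc}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\tr}{tr}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\GamL}{\mathsf{\Gamma L}}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\title{Edge-transitive strongly regular graphs with $\mu=1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kantor showed in 1977 that the pentagon, the Petersen graph and the
Hoffman--Singleton graph are the only rank~$3$ graphs with $\mu=1$. We prove
that they are the only edge-transitive strongly regular graphs with $\mu=1$.
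When $\lambda$ is even, they are also the only vertex-transitive ones, because
a graph with $\mu=1$ and positive even $\lambda$ has no automorphism of order
two. When $\lambda$ is odd, we show that a vertex-transitive group must be
almost simple, and that the graph must contain a smaller strongly regular graph
with the same $\lambda$ and $\mu$.
\end{abstract}

\maketitle

\section{Introduction}

A finite noncomplete graph is \emph{strongly regular} with parameters
$(v,k,\lambda,\mu)$ if it has $v$ vertices and valency $k$, and two vertices
have $\lambda$ or $\mu$ common neighbours according as they are adjacent or
not. The graphs with $\mu=1$ are the regular graphs of diameter two that are
\emph{geodetic}, meaning that shortest paths are unique. Three are known: the
pentagon, the Petersen graph and the Hoffman--Singleton graph. All three have
$\lambda=0$, and all three admit a group of rank~$3$. Whether there are others
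is an old open question, so it is natural to ask how much symmetry a further
example could have.

For $\lambda=0$ much is known. Hoffman and Singleton~\cite{HS} showed that any
further example has parameters $(3250,57,0,1)$. Such a graph cannot have
rank~$3$, by Aschbacher~\cite{Asch}, or even be vertex-transitive, by
G.~Higman (see \cite[Theorem~3.13]{Cam}). Recently Ishida~\cite{Ish} proved
that it has no automorphism of order two.

For $\lambda>0$ there are infinitely many feasible parameter sets. Deutsch and
Fisher~\cite{DF} showed that, apart from $(400,21,2,1)$, every graph satisfies
$k\ge(\lambda+1)(\lambda+13)$. Belousov and Makhnev~\cite{BM} studied the
automorphisms of these graphs. Elder et al.~\cite{EPSTW} excluded regular
automorphism groups of even order, and of order less than $2025$. The strongest
general classification that we know of is the following.

\begin{theorem}[Kantor~\cite{Kan}]
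A strongly regular graph with $\mu=1$ that admits a rank~$3$ group is the
pentagon, the Petersen graph or the Hoffman--Singleton graph.
\end{theorem}

A rank~$3$ group is transitive on both edges and non-edges. Our main result
removes the condition on non-edges.

\begin{theorem}\label{thm:edge}
An edge-transitive strongly regular graph with $\mu=1$ is the pentagon, the
Petersen graph or the Hoffman--Singleton graph.
\end{theorem}

On the way we prove two results under weaker hypotheses. The first needs no
transitivity, and it extends the theorems of Higman and Ishida to all even
$\lambda$.

\begin{theorem}\label{thm:even}
Let $\Gamma$ be strongly regular with $\mu=1$ and with $\lambda$ even and
positive. Then $\Aut(\Gamma)$ has odd order, and $\Gamma$ is not
vertex-transitive.
\end{theorem}

\begin{theorem}\label{thm:vertex}
Let $\Gamma$ be strongly regular with $\mu=1$ and $\lambda>0$, and let
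$G\le\Aut(\Gamma)$ be vertex-transitive. Then $\lambda$ is odd and $G$ is
almost simple. The fixed vertices of each involution in $G$ induce a strongly
regular graph with the same $\lambda$ and $\mu$, whose valency $k'$ satisfies
$k=k'(k'-\lambda-1)+\lambda+1$.
\end{theorem}

The starting point is the method by which Bamberg, Glasby, Popiel, Praeger and
Schneider~\cite{BGPPS}, following Schneider and Van Maldeghem~\cite{SVM},
analysed primitive groups on generalised hexagons and octagons. A trace
congruence makes a fixed-point-free automorphism move some point to a collinear
point. If two commuting automorphisms do this at the same point, then the
absence of quadrangles forces them to stabilise a line. The maximal cliques of
our graphs also form a geometry without triangles or quadrangles, and we show
that the congruence holds there for every $\lambda>0$. We also use a converse:
certain involutions with collinear centres must commute.

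Two further ideas are borrowed. The comparison of a trace with a modular rank
(Lemma~\ref{lem:rank}) is Ishida's~\cite{Ish}. The passage to the fixed
subgraph of a maximal $2$-subgroup is modelled on the Ostrom--Wagner
theorem~\cite{OW}. The Classification of Finite Simple Groups enters only
through Theorem~\ref{thm:groups}(i).

We do not complete the vertex-transitive classification for odd $\lambda$ (see
Remark~\ref{rem:open}). Our results give the following.

\begin{corollary}\label{cor}
Let $\Gamma$ be a finite vertex-transitive geodetic graph of diameter two, other
than the three graphs of Theorem~$\ref{thm:edge}$. Then $\Gamma$ is not
edge-transitive, every vertex-transitive subgroup of $\Aut(\Gamma)$ is almost
simple, and the number of vertices is odd and at least $14\,764\,805$.
\end{corollary}

\section{Background}\label{sec:back}

Automorphisms act on the right. We write $x\sim y$ for adjacency, and $x^\perp$
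for the set consisting of $x$ and its neighbours. We use three published
classification results.

\begin{theorem}[Stemple~\cite{Ste}, Kantor~\cite{Kan}; see
{\cite[Theorem~1.17.1]{BCN}}]\label{thm:geo}
A finite geodetic graph of diameter at most two satisfies one of the following.
\begin{enumerate}[{\rm (i)}]
\item Some vertex is adjacent to all the others.
\item The graph is strongly regular with $\mu=1$.
\item There are exactly two valencies $k_1>k_2$, and the vertices of valency
$k_2$ are pairwise nonadjacent. A maximal clique has size $2$ if it contains a
vertex of valency $k_2$, and size $k_1-k_2+2$ otherwise.
\end{enumerate}
\end{theorem}

\begin{theorem}[Hering]\label{thm:groups}
\leavevmode
\begin{enumerate}[{\rm (i)}]
\item {\rm(See \cite[Appendix~1]{Lie}.)} Let $q$ be prime and $n$ odd. A
subgroup of $\GL_n(q)$ that is transitive on nonzero vectors either lies in
$\GamL_1(q^n)$, or lies between $\SL_m(r)$ and $\GamL_m(r)$, where $r^m=q^n$
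and $m\ge3$.
\item {\rm(See \cite{Her}.)} Suppose that a point stabiliser of a finite
transitive permutation group has a normal elementary abelian $2$-subgroup $U$
of order at least $4$ that is semiregular on the remaining points. Then the
normal closure of $U$ is $\SL_2(r)$, $\mathsf{Sz}(r)$ or $\mathsf{PSU}_3(r)$,
with $r\ge4$ a power of $2$, in its natural action of degree $r+1$, $r^2+1$ or
$r^3+1$.
\end{enumerate}
\end{theorem}

For the rest of this section, $\Gamma$ is strongly regular with $\mu=1$ and
$\lambda>0$, and $V$ is its vertex set. Every $4$-cycle lies in a clique. Hence
each edge lies in a unique maximal clique, which we call a \emph{line}, and a
vertex off a line has at most one neighbour on it. Each line has $s+1$
vertices, where $s=\lambda+1$. Each vertex is on $t+1$ lines, where $k=s(t+1)$,
and $v=1+k+kst$.

A vertex is \emph{far} from a line if it has distance $2$ from every vertex of
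that line. A set of vertices is \emph{convex} if it contains the common
neighbour of any two of its nonadjacent members. The set of vertices fixed by a
group of automorphisms is convex, and Theorem~\ref{thm:geo} applies to the graph
induced on any nonempty convex set.

Let $M$ be the sum of the adjacency matrix and the identity matrix, and let $J$
be the all-one matrix. Then $M^2=J+sM+stI$. On the vectors with sum zero, $M$
has eigenvalues $w>0$ and $-u<0$, where $w-u=s$ and $uw=st$. These are
integers, since a conference graph with $\mu=1$ has $k=2$. Put
\[
\delta=u+w,\qquad v_1=k+1-w=uw-u+1,\qquad v_2=k+1+u=uw+w+1 .
\]
Then $v=v_1v_2$. The projections onto the eigenspaces for $w$ and $-u$ are
\[
E_+=\delta^{-1}(M+uI-v_1^{-1}J),\qquad E_-=\delta^{-1}(wI-M+v_2^{-1}J).
\]
The parameters have the following properties.
\begin{itemize}
\item[(P1)] We have $s\mid u^2$, because $st=u(u+s)$. Hence every prime divisor
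of $s$ divides $u$ and $w$. Also $t>u\ge2$ and $v_2=v_1+\delta<2v_1$.
\item[(P2)] We have $\delta\mid u^2(u+2)v_1$. Indeed, $\tr E_+=ukv_2/\delta$,
and modulo $\delta$ we have $k\equiv-u(u+2)$ and
$v_2\equiv v_1\equiv1-u-u^2$. It follows that $s\ge3$, since $s=2$ would give
$u+1\mid1$.
\item[(P3)] We have $t>s$. To see this, take a vertex far from a line. Its
common neighbours with the $s+1$ vertices of the line are distinct and pairwise
nonadjacent, so $t\ge s$. Equality would give $\delta^2=5s^2$.
\item[(P4)] If $s$ is even, then $t\ne2s$ and $t$ is not a power of $2$.
Counting lines gives $s+1\mid t^2(t+1)$, and this excludes $t=2s$. Write
$u/s=b/a$ in lowest terms. Then $t=sb(a+b)/a^2$, so $b(a+b)\mid t$. If $t$ is a
power of $2$, then $b=1$, and (P3) forces $a=1$ and $t=2s$.
\end{itemize}

The next lemma is the form of \cite[Lemma~2.1(ii)]{BGPPS} that we need.

\begin{lemma}\label{lem:comm}
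Let $g$ and $h$ be commuting automorphisms with $x\sim xg$ and $x\sim xh$. If
$xh\notin\{xg,xg^{-1}\}$, then $g$ stabilises a line.
\end{lemma}

\begin{proof}
The vertices $x,xg,xgh,xh$ form a $4$-cycle, so they lie on a line $L$. Both
$L$ and $Lg$ contain $xg$ and $xhg$, so $Lg=L$.
\end{proof}

\begin{lemma}[cf.~\cite{Ish}]\label{lem:rank}
Let $g\in\Aut(\Gamma)$ have prime order $q$. Let $E$ be an idempotent matrix
over the $q$-adic integers $\mathbb Z_q$ that commutes with $g$. Then $\tr(gE)$
is the rank modulo $q$ of the principal submatrix of $E$ indexed by $\Fix(g)$.
\end{lemma}

\begin{proof}
The module $\mathbb Z_q^V$ is a sum of trivial and regular
$\mathbb Z_q\langle g\rangle$-modules, and these are indecomposable. By the
Krull--Schmidt theorem the image of $E$ is also such a sum, and $\tr(gE)$ is
its number of trivial summands. Consider the additive functor that sends a
module to its fixed vectors modulo the image of $1+g+\dots+g^{q-1}$. It sends
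the trivial module to $\mathbb F_q$ and the regular module to $0$. It sends
$\mathbb Z_q^V$ to $\mathbb F_q^{\Fix(g)}$, and $E$ to the reduction of the
stated submatrix. The result follows.
\end{proof}

For an automorphism $g$, let $f(g)=|\Fix(g)|$, and let $d(g)$ be the number of
vertices $x$ with $x\sim xg$. As in the arguments of Higman and
Benson~\cite{Ben}, the numbers
\begin{equation}\label{eq:tr}
\tr(gE_+)=\frac{(u+1)f(g)+d(g)-v_2}{\delta},\qquad
\tr(gE_-)=\frac{(w-1)f(g)-d(g)+v_1}{\delta}
\end{equation}
are rational character values, and hence are integers.

\begin{lemma}\label{lem:benson}
Let $g\in\Aut(\Gamma)$ fix no vertex.
\begin{enumerate}[{\rm (i)}]
\item We have $d(g)\equiv v_1\pmod\delta$ and $d(g)>0$.
\item If $g$ has prime order $q$, where $q\mid v_i$ and $q\nmid\delta$, then
$d(g)=v_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
The congruence follows from \eqref{eq:tr}. By (P1), a prime divisor of $s$
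divides $\delta$ but not $v_1$, so $d(g)\ne0$. In (ii), $q$ does not divide
$v_{3-i}$. So $E_+$ (if $i=2$) or $E_-$ (if $i=1$) has entries in
$\mathbb Z_q$. The corresponding trace in \eqref{eq:tr} is zero by
Lemma~\ref{lem:rank}.
\end{proof}

\section{The proof}

Until Section~\ref{s:summary} we assume the following.

\begin{hypothesis}\label{hyp}
The graph $\Gamma$ is strongly regular with $\mu=1$ and $\lambda>0$, and the
notation is that of Section~$\ref{sec:back}$.
\end{hypothesis}

Section~\ref{s:inv} shows that there are two types of involution, and
Section~\ref{s:even} excludes both when $\lambda$ is even.
Sections~\ref{s:ab} and~\ref{s:soc} show that a vertex-transitive group is
almost simple. Section~\ref{s:ela} limits the number of involutions of the
first type. This is the last ingredient of Theorem~\ref{thm:edge}.

\subsection{Fixed subgraphs of involutions}\label{s:inv}

Fixed subgraphs of involutions are also considered in~\cite{BM}. We give a full
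proof of the statement that we need.

\begin{lemma}\label{lem:inv}
Let $g\in\Aut(\Gamma)$ be an involution. Then one of the following holds.
\begin{enumerate}[{\rm (a)}]
\item $\Fix(g)=z^\perp$ for some vertex $z$.
\item $\Fix(g)$ induces a strongly regular graph with the same $\lambda$ and
$\mu$, with valency $w$ and with $v_2$ vertices.
\end{enumerate}
If $s$ is odd, then $d(g)=0$.
\end{lemma}

In case (a) we call $g$ an \emph{elation} with \emph{centre} $z$. In case (b)
we call it a \emph{Baer involution}. In both cases $f(g)\le v_2$.

\begin{proof}
Put $F=\Fix(g)$ and $X=\{x: x\sim xg\}$. Call a line \emph{mixed} if $g$
stabilises it but does not fix it pointwise. We start with three facts.
\begin{itemize}
\item[(F1)] A vertex $x\notin F\cup X$ has exactly one neighbour in $F$. If
$x\in X$, then the line through $x$ and $xg$ is mixed and contains every
neighbour of $x$ in $F\cup X$.
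\item[(F2)] Exactly $st$ vertices of $F$ are far from any given mixed line.
\item[(F3)] Let $z,z'\in F$ be distinct vertices of a line $L$, with $a$ and
$a'$ neighbours in $F\setminus L$ respectively. Then exactly $aa'$ vertices of
$F$ are far from $L$.
\end{itemize}
For (F1), a fixed neighbour of $x$ is a common neighbour of $x$ and $xg$. If
that common neighbour is unique, then it is fixed. If $x,y\in X$ are adjacent
and $y\ne xg$, then $x,xg,yg,y$ is a $4$-cycle.

For (F2), let $L$ be mixed and let $x\in L\setminus F$. By (F1), each of the
$st$ neighbours of $x$ off $L$ has a unique fixed neighbour. That vertex is far
from $L$, since $4$-cycles lie in lines. Each fixed vertex far from $L$ arises
once in this way, from its common neighbour with $x$.

For (F3), send a far vertex to its common neighbours with $z$ and with $z'$.
This is a bijection onto the pairs being counted. Indeed, two such neighbours
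of $z$ and $z'$ are distinct and nonadjacent, and their common neighbour is
fixed and far from $L$.

By (F1), $F$ is nonempty. We take the cases of Theorem~\ref{thm:geo} in turn.

\begin{enumerate}[(i)]
\item \emph{Suppose that $F\subseteq z^\perp$ for some $z\in F$.} First let
$X=\varnothing$, and suppose that a neighbour $y$ of $z$ is not fixed. Take a
neighbour $y'$ of $y$ outside $z^\perp$. By (F1) it has a fixed neighbour, which
is a second common neighbour of $y'$ and $z$. This is impossible, so
$F=z^\perp$.

Now let $L$ be a mixed line. By (F2), no line through $z$ is mixed, so
$|F|\equiv1\pmod s$. If $L\cap F=\varnothing$, then all of $F$ is far from $L$,
and $|F|=st$, a contradiction. So $L$ contains some $z'\in F$. The line through
$z$ and $z'$ is fixed pointwise. By (F2), so are the other $t$ lines through
$z$. Thus $F=z^\perp$.

\item \emph{Suppose that $F$ is strongly regular, with maximal cliques of size
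$s'+1$ and with $t'+1$ of them through each vertex.}

Assume first that $s'=s$. Then $|F|\equiv1\pmod s$, so by (F2) every mixed line
meets $F$. Hence each vertex outside $F$ has exactly one neighbour in $F$. If
$k'$ is the valency of $F$, then the characteristic vectors satisfy
$M\mathbf 1_F=k'\mathbf 1_F+\mathbf 1_V$. This forces $k'=w$, and summing the
entries gives $|F|=v_2$. So (b) holds.

Assume now that $s'<s$. Each maximal clique of $F$ lies in a mixed line, so
$st=(s't')^2$ by (F2) and (F3). There are no other mixed lines, since a mixed
line with at most one fixed vertex would be far from at least $s'^2t'(t'+1)$
vertices of $F$.

Fix $z\in F$. It has $s(t-t')$ neighbours $y$ outside $F\cup X$. Suppose that
such a vertex $y$ has $e$ neighbours in $X$. Count the fixed vertices at
distance $2$ from $z$ by their common neighbours with $y$. This gives
$s'^2t'(t'+1)=st+s'e$, so $e=s't'$.

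A vertex of $X$ is adjacent to one of these vertices $y$ exactly when its mixed
line is far from $z$, and then $y$ is unique. There are
$s'^2t'^2(t'+1)/(s'+1)$ mixed lines far from $z$. Hence
\[
s(t-t')s't'=(s-s')\,\frac{s'^2t'^2(t'+1)}{s'+1}.
\]
Substituting $st=(s't')^2$, we obtain
\[
s(s't'+2s'+1)=s'^2(s't'+2t'+1).
\]
Thus $s't'+2s'+1$ divides $2(t'-s')$. So either $t'=s'$, or $(s',t')=(1,5)$.
The first case gives $s=s'^2=t$, contrary to (P3). The second gives $s=2$,
contrary to (P2).

\item \emph{Suppose that $F$ has two valencies $k_1>k_2$ and is not as in
{\rm(i)}.} A maximal clique of size $2$ lies in a mixed line, so
$st=(k_1-1)(k_2-1)$. As $F$ is not a star, it is not bipartite, and so it has a
maximal clique of size $k_1-k_2+2$. If the line containing this clique were
mixed, we would have $st=(k_2-1)^2$. Therefore $k_1-k_2+2=s+1$. With $b=k_2-1$
we obtain $u(u+s)=b(b+s-1)$. The right side is too small if $b\le u$ and too
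large if $b\ge u+1$, so this case does not occur.
\end{enumerate}
In both (a) and (b), a mixed line has exactly one fixed vertex. So mixed lines
can exist only when $s$ is even.
\end{proof}

\subsection{Even $\lambda$}\label{s:even}

\begin{lemma}\label{lem:even}
If $s$ is odd, then $|\Aut(\Gamma)|$ is odd and $v$ is even.
\end{lemma}

\begin{proof}
Since $s$ is odd, so is $\delta=v_2-v_1$, and hence $v$ is even. Exactly one of
$u$ and $w$ is odd, so $t$ is even. Let $E$ be the projection for the odd one
of the eigenvalues $w$ and $-u$. The formulae for $E_\pm$ show that $E$ has
entries in $\mathbb Z_2$ and that $E\equiv M+J\pmod2$.

Suppose that $g$ is an involution, with fixed set $F$. By Lemma~\ref{lem:inv},
$d(g)=0$. By Lemma~\ref{lem:rank}, $\tr(gE)$ is the $2$-rank of the adjacency
matrix of the complement of the graph $F$.

Suppose that $g$ is an elation. The complement of $F$ consists of an isolated
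vertex and a complete multipartite graph with $t+1$ parts. Its $2$-rank is $t$,
since $t$ is even. By \eqref{eq:tr},\[
\tr(gE)\in\{uk/\delta,\ wk/\delta\}.
\]
But $s\ge3$, and $u\ge3$ by (P1). So $us\ge s+2u=\delta$, and both values are
at least $t+1$. This is a contradiction.

Suppose that $g$ is a Baer involution, and use primes for the parameters of
$F$. Then $w=s(t'+1)$ and $u=st'$. As $t'$ is even, $E=E_+$, and
\[
\chi:=\tr(gE)=\frac{uv_2}{\delta}=\frac{t'v'}{2t'+1}<\frac{v'}2 .
\]
Apply the first paragraph to $F$. It shows that the $2$-rank in question is
$m_+$ or $m_-$, the multiplicity of $w'$ or $-u'$ for $F$. Since
$u'+1\le t'(s-2)$, we have
\[
m_+=\frac{(u'+1)v'-v_2'}{\delta'}<\frac{(u'+1)v'}{s+2u'}\le\chi .
\]
Hence $m_-=v'-1-m_+\ge v'-\chi>\chi$. Neither multiplicity equals $\chi$, a
contradiction.
\end{proof}

Thus if $\Gamma$ is vertex-transitive, then $s$ is even. In that case
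$v=1+k+kst$ is odd.

\subsection{Abelian normal subgroups}\label{s:ab}

\begin{lemma}\label{lem:ab}
A vertex-transitive group $G\le\Aut(\Gamma)$ has no nontrivial abelian normal
subgroup.
\end{lemma}

\begin{proof}
Choose a counterexample with $v$ minimal. Let $N$ be an abelian minimal normal
subgroup, of order $\nu=q^n$ with $q$ prime. Since $v$ is odd, so is $q$. We
use minimality in the following form.

\begin{itemize}
\item[($*$)] Let $D_x\le G_x$ ($x\in V$) be nontrivial subgroups such that
$D_{xg}=D_x^g$ for all $g\in G$, and such that $D_x\le G_y$ implies $D_x=D_y$.
If $D_x$ centralises an element of $N$ that moves $x$, then $\Fix(D_x)$ is a
clique or a pentagon.
\end{itemize}
Indeed, $\Delta=\Fix(D_x)$ is a proper convex block of imprimitivity, so it has
odd size. Its stabiliser is transitive on it, and has an abelian normal
subgroup that acts nontrivially on it. If $\Delta$ is not a clique, then it is
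strongly regular by Theorem~\ref{thm:geo}, and it has no triangles by
minimality. By~\cite{HS}, the pentagon is the only such graph of odd order.

\begin{enumerate}[(i)]
\item \emph{$N$ is semiregular.} Suppose not, and apply ($*$) with $D_x=N_x$.
Write $\Delta_x=\Fix(N_x)$, so that $xN\subseteq\Delta_x$.

Suppose that these sets are cliques, and let $L_x$ be the line containing
$\Delta_x$. Take $y\sim x$ with $y\notin L_x$. Some $g\in N_x$ moves $y$. Then
$x$ is adjacent to the two vertices $y,yg$ of $L_y$, so $x\in L_y$. Hence
$xN\subseteq L_y$ and $L_x=L_y$, a contradiction.

Suppose that they are pentagons, so that $q=5$ and $xN=\Delta_x$. Let $L$ be a
line through an edge of $\Delta_x$, and take $y\in L\setminus\Delta_x$. Some
$g\in N_x$ moves $y$. Then $y\langle g\rangle\subseteq L$ is a clique of
size~$5$ inside the pentagon $yN$, which is absurd.

\item \emph{$q$ divides $\delta$, and no nontrivial element of $N$ stabilises a
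line.} Let $S_x=\{g\in N: x\sim xg\}$. Its size $\sigma$ does not depend on
$x$. By Lemma~\ref{lem:benson}(i) it is nonempty, and it is closed under
inversion, so $\sigma\ge2$.

Suppose that $q\nmid\delta$. Then $\nu$ divides $v_i$ for some $i$. Summing
$d(g)$ over $N\setminus\{1\}$ and using Lemma~\ref{lem:benson}(ii) gives
$(\nu-1)v_i=\sigma v$. Thus $\nu>2v_1>v_2$, a contradiction.

So $q$ divides $\delta$, $v_1$ and $v_2$. By (P2), $(2u+1)^2\equiv5\pmod q$.
Hence $q=5$ or $q\equiv\pm1\pmod5$. If a nontrivial element of $N$ stabilised a
line, then $q$ would divide $s+1$. Since $\delta=s+2u$, this would give
$2u\equiv1$, and so $4\equiv5\pmod q$.

\item \emph{$C_G(N)=N$, and $q\ge11$, $q\equiv3\pmod4$ and $n$ is odd.} Choose
$a_x\in S_x$. By Lemma~\ref{lem:comm} and (ii),
\begin{equation}\label{eq:cent}
c\in C_G(N)\text{ and }x\sim xc\quad\Longrightarrow\quad xc=xa_x^{\pm1}.
\end{equation}
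In particular $S_x=\{a_x,a_x^{-1}\}$. By Lemma~\ref{lem:benson}(i), every
nontrivial element of $N$ lies in some $S_x$. So $G$ is transitive on the
$h=(\nu-1)/2$ inverse pairs in $N$, and $h$ divides $v$. Hence
$\nu\equiv3\pmod4$. With (ii), this gives the claims about $q$ and $n$.

The set $x\langle a_x\rangle$ induces a cycle of length $q\ge11$. Therefore no
family as in ($*$) has $D_x$ centralising $a_x$. Taking $D_x=C_G(N)\cap G_x$
shows that $C_G(N)$ is semiregular. Now Lemma~\ref{lem:benson}(i) and
\eqref{eq:cent} give $C_G(N)=N$.

\item \emph{$G/N\le\GamL_1(\nu)$.} Write $N$ additively. The group
$\langle G/N,-1\rangle$ is transitive on nonzero vectors. If the claim fails,
then Theorem~\ref{thm:groups}(i) gives $\SL_m(r)\le G/N\le\GamL_m(r)$, with
$m\ge3$ odd and $r\equiv3\pmod4$.

The group $\SL_m(r)$ contains an element of order $4$ that fixes a $1$-space
pointwise and has square $-1$ on a complement. Its only eigenvectors over
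$\mathbb F_r$ lie in that $1$-space. Since $G_x$ contains a Sylow $2$-subgroup
of $G$, it contains an element $\iota$ that acts on $N$ in this way. As $G_x$
preserves $\{\pm a_x\}$, the fixed $1$-space of $\iota$ is $\mathbb F_ra_x$.

Put $D_x=C_{G_x}(a_x)$, so that $\iota\in D_x$. Suppose that $D_x\le G_y$. Then
$\iota$ preserves $\{\pm a_y\}$, so $a_y\in\mathbb F_ra_x$. On this $1$-space
$D_x$ induces field automorphisms, and these have odd order. So $D_x$
centralises $a_y$, and $D_x=D_y$. This family contradicts (iii).

\item \emph{A contradiction.} Let $j$ be the number of $N$-orbits on which
$S_x$ equals a given pair. Then $v=\nu hj$, and $d(g)=\nu j$ for all nontrivial
$g\in N$. The stabiliser of a pair $\{\pm a\}$ in $\GamL_1(\nu)$ has order
$2n$. So $j$ divides $2n$, and $j\mid n$ because $j$ is odd.

Lemma~\ref{lem:benson}(i) gives $(2h+1)j\equiv v_1\pmod\delta$. By
\eqref{eq:tr}, a nontrivial linear character of $N$ occurs in the image of
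$E_+$ with multiplicity $j((u+1)h-1)/\delta$. So $j(u+1)h\equiv j\pmod\delta$.
Eliminating $h$, we obtain
\begin{equation}\label{eq:j}
j(u+3)\equiv(u+1)v_1\equiv1-u^2(u+2)\pmod\delta .
\end{equation}
Let $e=\gcd(\delta,v_1)$. Then $e$ divides both $j(u+3)$ and
$u^2+u-1=(u+3)(u-2)+5$, so $e\mid5j$. Since $q\mid e$, it follows that
$q\mid j$, and so $j\ge11$.

By (P2), $\delta/e$ divides $u^2(u+2)$. So \eqref{eq:j} gives $ju\equiv1-3j$
modulo $\delta/e$, and hence $\delta/e$ divides $(3j-1)^2(j-1)$. Thus
$\delta<45j^4$. Also $\nu^2<v<v_2^2$, and so
\[
11^j\le\nu<v_2\le(\delta/2+1)^2<529j^8 .
\]
This is false for $j\ge11$.\qedhere
\end{enumerate}
\end{proof}

\subsection{The socle}\label{s:soc}

\begin{lemma}\label{lem:as}
A vertex-transitive group $G\le\Aut(\Gamma)$ is almost simple.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:ab}, the socle $N$ of $G$ is a product of nonabelian simple
groups. Suppose that $N=T\times K$ with $T$ and $K$ nontrivial. By the
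Feit--Thompson theorem~\cite{FT}, there are involutions $g\in T$ and $g'\in K$.

Let $N$ have $r$ orbits, each of odd length $v/r$. In the $i$th of these, let
the orbits of $T$ and $K$ have lengths $\tau_i$ and $\kappa_i$. Then $v/r$
divides $\tau_i\kappa_i$. In each $N$-orbit, $g$ fixes a vertex, and hence a
whole $K$-orbit. So $\sum\kappa_i\le v_2$ by Lemma~\ref{lem:inv}, and likewise
$\sum\tau_i\le v_2$. The Cauchy--Schwarz inequality gives
\[
rv\le\Big(\sum_i\sqrt{\tau_i\kappa_i}\Big)^2\le v_2^2<2v .
\]
Thus $r=1$, and $\tau_1,\kappa_1\ge v_1>v_2/2$. It follows that $\Fix(g)$ is a
single $K$-orbit. In particular it induces a regular graph, so $g$ is a Baer
involution and $\kappa_1=v_2$. Similarly $\tau_1=v_2$. Then $v$ divides
$v_2^2$, so $v_1$ divides $v_2$. This contradicts (P1).
\end{proof}

\subsection{Elations}\label{s:ela}

In this section $s$ is even, so $s\ge4$. A \emph{centre} means the centre of
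some elation of $\Gamma$. Let $A_z$ consist of the identity and the elations
with centre $z$. For a line $L$, put $A_L=\bigcup_{z\in L}A_z$. Note that if
two elations commute, then each fixes the centre of the other, so their centres
are equal or adjacent.

\begin{lemma}\label{lem:ela}
\leavevmode
\begin{enumerate}[{\rm (i)}]
\item If a line $L$ contains two centres, then $A_L$ is an elementary abelian
$2$-group, and each $A_z$ with $z\in L$ is a subgroup.
\item Let $L,L'$ be distinct lines through $y$. Let $g,g'$ be elations with
centres $z\in L\setminus\{y\}$ and $z'\in L'\setminus\{y\}$. If $g$ stabilises
$L'$, then $y$ is a centre and $g'$ stabilises $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $g,g'$ be elations with distinct centres $z,z'\in L$. Each fixes the
centre of the other, so $[g,g']$ fixes $z^\perp\cup z'^\perp$ pointwise. By
convexity it fixes every vertex far from $L$. Every other vertex off $L$ has
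two nonadjacent neighbours that are far from $L$. Hence $[g,g']=1$.

The involution $gg'$ fixes exactly $s$ neighbours of $z$, and the same holds at
$z'$. Since $s<w$, it is an elation, and its centre is on
$L\setminus\{z,z'\}$. Any other elation $g''$ with centre $z$ commutes with
$g'$ and $gg'$, and hence with $g$. The product $gg''$ fixes $z^\perp$, so it
lies in $A_z$.

(ii) The elations $g'$ and $g'^g$ have distinct centres on $L'$. By (i),
$c=(gg')^2$ is an elation. It commutes with $g$ and $g'$, so its centre is $y$.
Then $g^{g'}=gc$ has its centre $zg'$ on $L$. So $g'$ stabilises $L$.
\end{proof}

Let $\Omega_y$ be the set of lines through $y$ that contain a centre other than
$y$. Call $L\in\Omega_y$ \emph{special at $y$} if it is stabilised by an
elation whose centre lies in $y^\perp\setminus L$.

\begin{lemma}\label{lem:local}
Let $L\in\Omega_y$.
\begin{enumerate}[{\rm (i)}]
\item If $L$ is special at $y$, then $y$ is a centre and $|A_L|\le|A_y|^2$.
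\item If $L$ is not special at $y$, then $\Aut(\Gamma)_y$ is transitive on
$\Omega_y$. If also $A_L$ is a group with $|A_L:A_y|\ge4$, then either
$|\Omega_y|=1$, or Theorem~$\ref{thm:groups}${\rm(ii)} applies to this action
with $U\cong A_L/A_y$. In the latter case $|\Omega_y|-1$ is a power of $2$ and
is at least $4$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Lemma~\ref{lem:ela}, $y$ is a centre and $A_L$ is elementary abelian.
The elation in the definition acts on $A_L$ as an involution whose fixed
subgroup is $A_y$. The inequality follows.

(ii) By Lemma~\ref{lem:ela}(ii), an element of $A_L\setminus A_y$ stabilises no
line of $\Omega_y$ other than $L$. So the orbit of $L$ has odd length. Take
$L'\in\Omega_y$ and an elation with centre on $L'\setminus\{y\}$. It stabilises
some line in that orbit. As this line is not special at $y$, it must be $L'$.
This proves transitivity. Finally, $A_y$ acts trivially on $\Omega_y$, and
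$A_L$ is normal in the stabiliser of $y$ and $L$.
\end{proof}

\begin{lemma}\label{lem:cover}
Some line contains no centre.
\end{lemma}

\begin{proof}
Suppose that every line contains a centre. Call a line \emph{full} if all of
its vertices are centres. A full line $L$ has $|A_L|\ge8$, since $s\ge4$. Call
a centre \emph{deep} if every line through it is full, and \emph{shallow}
otherwise.

Let $x$ be a vertex that is not a centre. Then $|\Omega_x|=t+1$, and no line is
special at $x$. By Lemma~\ref{lem:local}(ii) and (P4), no line $L$ through $x$
has $A_L$ a group of order at least $4$. Together with
Lemma~\ref{lem:ela}(i), this has two consequences:
\begin{itemize}
\item every line that is not full contains exactly one centre;
\item a shallow centre $z$ that lies on a full line has $|A_z|=2$.
\end{itemize}

\begin{enumerate}[(i)]
\item \emph{Every vertex is a centre.} Suppose that $x$ is not. By
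Lemma~\ref{lem:local}(ii), the $t+1$ centres adjacent to $x$ all lie on the
same number $a$ of full lines. Counting centres by their distance from $x$
shows that the total number of centres is
\[
(t+1)\big(1+sa+(s-1)t\big).
\]
So $a$ is the same for all shallow centres. Now count from a shallow centre $z$
that has $n$ deep neighbours. The total is
\[
1+sa+(t+1-a)st+(sa-n)s(a-1)+nst .
\]
Equating the two expressions gives
\begin{equation}\label{eq:hyp}
(t-sa)^2+ns(t+1-a)=s^2a .
\end{equation}
In particular $a\ge1$, so $|A_z|=2$. By Lemma~\ref{lem:local}(i), no full line
is special at $z$. By Lemma~\ref{lem:local}(ii), the stabiliser of $z$ is
transitive on the $a$ full lines through $z$, and either $a=1$ or $a=2^i+1\ge5$.

Suppose that $n>0$. Then $n\ge a$ by transitivity, so \eqref{eq:hyp} gives
$t+1\le s+a$. By (P3) we have $a\ne1$, and so $a\ge5$. But then \eqref{eq:hyp}
also gives $t\ge sa-s\sqrt a>sa/2\ge s+a$, a contradiction.

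So $n=0$, and $a$ is a square. If $a=1$, then $t=2s$, contrary to (P4). Hence
$a=9$, and the normal closure in Theorem~\ref{thm:groups}(ii) is $\SL_2(8)$.
Thus a full line $L$ through $z$ has $|A_L|=16$. All vertices of $L$ are
shallow, so they correspond to the $15$ involutions in $A_L$.

Let $B\le\GL_4(2)\cong A_8$ be the group induced on $A_L$ by the stabiliser of
$L$. For each $y\in L$, the group $B_y$ acts on $A_L/A_y$ with kernel a
$2$-group. The induced group lies in the soluble group $\GamL_1(8)$ and has
order divisible by $7$. An element of order $7$ in $B_y$ fixes no other vertex
of $L$, so $B$ is transitive on $L$. Then $35$ divides $|B|$, so $B$ is $A_7$
or $A_8$. The subgroups of index $15$ in these groups are insoluble, whereas
$B_y$ is soluble. This is a contradiction.

\item \emph{Each $A_y$ has order $s$, and each line is special at each of its
vertices.} By (i), $|\Omega_y|=t+1$ for all $y$. Let $y\in L$. By
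Lemma~\ref{lem:local}(ii) and (P4), either $|A_L:A_y|=2$ or $L$ is special at
$y$. In both cases $|A_L|\le|A_y|^2$. The $s+1$ subgroups $A_y$ with $y\in L$
partition $A_L$, and any two of them satisfy $|A_y||A_z|\le|A_L|$. So they all
have order $|A_L|^{1/2}$, and this equals $s$. Since $s\ge4$, the line $L$ is
special at $y$.

\item \emph{A contradiction.} Take a line $L$ and distinct $y_1,y_2\in L$. For
$i=1,2$, choose $z_i\in y_i^\perp\setminus L$ to be the centre of an elation
that stabilises $L$. Two applications of Lemma~\ref{lem:ela}(ii) show that all
of $A_{z_i}$ stabilises $L$. It acts regularly on $L\setminus\{y_i\}$. Hence
$Y=\langle A_{z_1},A_{z_2}\rangle$ is transitive on $L$.

The vertices $z_1$ and $z_2$ are distinct and nonadjacent. Let $c$ be their
common neighbour. Then $Y$ fixes $c$ and centralises $A_c$. Since $Y$ fixes no
vertex of $L$, the vertex $c$ is far from $L$. For $y\in L$, let $y^*$ be the
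common neighbour of $y$ and $c$. Then $y_i^*=z_i$. By conjugacy, $A_{y^*}$ lies
in $Y$ and acts regularly on $L\setminus\{y\}$.

Choose two more vertices $y_3,y_4\in L$. There are elations $g\in A_{y_3^*}$
and $g'\in A_{y_4^*}$ that interchange $y_1$ and $y_2$. The convex set
$F=\Fix(gg')$ is $g$-invariant and contains $y_1$ and $y_2$. The centres of $g$
and $g'$ are distinct and nonadjacent, so
\[
F\cap\Fix(g)=\Fix(g)\cap\Fix(g')=\{c\}.
\]
Let $x\in F\setminus L$ be adjacent to $y_i$, where $i\in\{1,2\}$. By (F1), the
vertices $x$ and $xg$ are distinct and nonadjacent. Their common neighbour lies
in $F\cap\Fix(g)$, so it is $c$. Thus $x=z_i$. We have shown that
$y_i^\perp\cap F\subseteq L\cup\{z_i\}$.

Finally, let $b$ be an elation with centre $c$. It stabilises $F$ and fixes
$z_2$, so $(y_2b)^\perp\cap F\subseteq Lb\cup\{z_2\}$. Now $Lb\ne L$, because
$|L|$ is odd and $b$ fixes no vertex of $L$. Since $L\cap Lb$ is $Y$-invariant,
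it is empty. Also $z_1$ and $z_2$ lie in $c^\perp$, which misses both $L$ and
$Lb$. Therefore $y_1^\perp\cap(y_2b)^\perp\cap F=\varnothing$. As $y_1$ and
$y_2b$ lie in $F$, this contradicts convexity.\qedhere
\end{enumerate}
\end{proof}

\subsection{Proof of Theorems~\ref{thm:edge}--\ref{thm:vertex} and
Corollary~\ref{cor}}\label{s:summary}

Theorem~\ref{thm:even} follows from Lemma~\ref{lem:even}, since a group of odd
order cannot be transitive on an even number of vertices.

In Theorem~\ref{thm:vertex}, $\lambda$ is therefore odd, and $G$ is almost
simple by Lemma~\ref{lem:as}. If $G$ contained an elation, then every vertex
would be a centre, contrary to Lemma~\ref{lem:cover}. So every involution in
$G$ is a Baer involution. Its fixed subgraph has valency $k'=w$, and
$k=uw+s=k'(k'-s)+s$, as claimed.

For Theorem~\ref{thm:edge}, let $G=\Aut(\Gamma)$ be edge-transitive. Since
$\Gamma$ is connected and not bipartite, $G$ is vertex-transitive. If
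$\lambda=0$, the result follows from the theorems of Hoffman--Singleton and
Higman. So suppose that $\lambda>0$. Then $\lambda$ is odd.

Choose a $2$-subgroup $Q\le G$ that is maximal subject to $\Fix(Q)$ inducing a
strongly regular graph $\Gamma'$ with the same $\lambda$ and $\mu$. The trivial
subgroup has this property, so $Q$ exists. Let $H$ be the group induced on
$\Gamma'$ by $N_G(Q)$. By maximality, a $2$-subgroup of $N_G(Q)$ that properly
contains $Q$ acts nontrivially on $\Gamma'$. For the same reason, $H$ contains
no Baer involution of $\Gamma'$. So every involution in $H$ is an elation of
$\Gamma'$.

The pointwise stabilisers $G_{xy}$ of the edges $\{x,y\}$ are all conjugate.
Hence $Q$ is a Sylow $2$-subgroup of $G_{xy}$ either for every edge of
$\Gamma'$ or for none.

Suppose that it is for none, and let $\{x,y\}$ be an edge of $\Gamma'$. Then
$Q$ lies properly in a $2$-subgroup of $N_G(Q)\cap G_{xy}$. So some involution
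in $H$ fixes $x$ and $y$. It is an elation, and its centre lies on the line
through $x$ and $y$. Thus every line of $\Gamma'$ contains a centre. This
contradicts Lemma~\ref{lem:cover} for $\Gamma'$.

Suppose that it is for every edge. Let $g\in G$ map an edge of $\Gamma'$ to an
edge $\{x,y\}$ of $\Gamma'$. Then $Q^g$ and $Q$ are conjugate in $G_{xy}$, so
we may choose $g$ in $N_G(Q)$. Hence $H$ is edge-transitive on $\Gamma'$, and
so it is vertex-transitive. By Theorem~\ref{thm:vertex}, $H$ is almost simple
and contains a Baer involution. This contradiction proves
Theorem~\ref{thm:edge}.

In Corollary~\ref{cor}, $\Gamma$ is strongly regular with $\mu=1$ by
Theorem~\ref{thm:geo}. It has $\lambda>0$ by the theorems of Hoffman--Singleton
and Higman. Only the bound on $v$ remains to be proved. By
Theorem~\ref{thm:vertex} and (P2), $\lambda$ is odd and at least $3$. The
inequality of Deutsch and Fisher~\cite{DF}, applied to the fixed subgraph of an
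involution, gives $k'\ge(\lambda+1)(\lambda+13)$. So $st=k'(k'-s)\ge64\cdot60$
and $k\ge3844$. Therefore $v=1+k+kst\ge14\,764\,805$.

\begin{remark}\label{rem:open}
If $G$ is only vertex-transitive, the same Sylow argument shows that every
vertex of $\Gamma'$ is a centre or is adjacent to one. This is weaker than the
situation excluded by Lemma~\ref{lem:cover}, and we have not been able to
exclude it. The existence of a vertex-transitive graph as in
Theorem~\ref{thm:vertex} therefore remains open.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Asch} M.~Aschbacher. The nonexistence of rank three permutation groups
of degree 3250 and subdegree 57. \emph{J. Algebra}, 19:538--540, 1971.

\bibitem{BGPPS} J.~Bamberg, S.~P. Glasby, T.~Popiel, C.~E. Praeger, and
C.~Schneider. Point-primitive generalised hexagons and octagons.
arXiv:1410.3423, 2014.

\bibitem{BM} I.~N. Belousov and A.~A. Makhnev. On strongly regular graphs with
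$\mu=1$ and their automorphisms. \emph{Dokl. Math.}, 74, 2006.

\bibitem{Ben} C.~T. Benson. On the structure of generalized quadrangles.
\emph{J. Algebra}, 15:443--454, 1970.

\bibitem{BCN} A.~E. Brouwer, A.~M. Cohen, and A.~Neumaier.
\emph{Distance-regular graphs}. Springer-Verlag, Berlin, 1989.

\bibitem{Cam} P.~J. Cameron. \emph{Permutation groups}. Cambridge Univ. Press,
Cambridge, 1999.

\bibitem{DF} J.~Deutsch and P.~H. Fisher. On strongly regular graphs with
$\mu=1$. \emph{European J. Combin.}, 22:303--306, 2001.

\bibitem{EPSTW} M.~Elder, A.~Piggott, F.~Stober, A.~Thumm, and A.~Wei\ss.
Finite groups with geodetic Cayley graphs. arXiv:2406.00261, 2024.

\bibitem{FT} W.~Feit and J.~G. Thompson. Solvability of groups of odd order.
\emph{Pacific J. Math.}, 13:775--1029, 1963.

\bibitem{Her} C.~Hering. On subgroups with trivial normalizer intersection.
\emph{J. Algebra}, 20:622--629, 1972.

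\bibitem{HS} A.~J. Hoffman and R.~R. Singleton. On Moore graphs with diameters
2 and 3. \emph{IBM J. Res. Develop.}, 4:497--504, 1960.

\bibitem{Ish} Y.~Ishida. No involutions in the missing Moore graph.
arXiv:2606.29183, 2026.

\bibitem{Kan} W.~M. Kantor. Moore geometries and rank 3 groups having $\mu=1$.
\emph{Quart. J. Math. Oxford (2)}, 28:309--328, 1977.

\bibitem{Lie} M.~W. Liebeck. The affine permutation groups of rank three.
\emph{Proc. London Math. Soc. (3)}, 54:477--516, 1987.

\bibitem{OW} T.~G. Ostrom and A.~Wagner. On projective and affine planes with
transitive collineation groups. \emph{Math. Z.}, 71:186--199, 1959.

\bibitem{SVM} C.~Schneider and H.~Van~Maldeghem. Primitive flag-transitive
generalized hexagons and octagons. \emph{J. Combin. Theory Ser. A},
115:1436--1455, 2008.

\bibitem{Ste} J.~G. Stemple. Geodetic graphs of diameter two.
\emph{J. Combin. Theory Ser. B}, 17:266--280, 1974.

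\end{thebibliography}

\end{document}
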